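\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PGaU}{P\Gamma U}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Ree}{Ree}
\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\AGaL}{A\Gamma L}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\alt}{A}
\DeclareMathOperator{\mg}{M}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathcal C}
\newcommand{\Had}{\mathcal H}
\newcommand{\Pun}{\mathcal P}
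\newcommand{\Ev}{\mathcal E}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Characterisation of\\ Binary $2$-Neighbour-Transitive Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hawtin and Praeger characterised the binary $2$-neighbour-transitive codes of minimum distance at least $5$ in terms of a table of minimal linear subcodes. We give a simpler proof of their theorem. A single orthogonality relation handles the codes that admit at most two translations, which were previously classified in two separate papers. For the other codes, the minimal subcode is found by shortening to a regular orbit of a $p$-subgroup, and results on modular permutation modules are quoted only for the unitary and Ree groups, $\HS$ and $\Co_3$. The proof also shows that one code, the extended quadratic residue code of length $18$, must be added to the table.
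\end{abstract}

\section{Introduction}

A binary \emph{code} is a set $C$ of vertices, called \emph{codewords}, of the Hamming graph $H(m,2)$. The vertices at distance exactly $i$ from $C$ are its \emph{$i$-neighbours}, and form a set denoted by $C_i$. Delsarte's \emph{completely regular} codes \cite{delsarte} are defined by numerical conditions on these sets. Asking instead that the sets be orbits of a group leads to the following notions. Here $\Aut(C)$ is the group of all automorphisms of $H(m,2)$ that preserve $C$.

\begin{definition}
For $X\leq\Aut(C)$, the code $C$ is \emph{$(X,2)$-neighbour-transitive} if $C$, $C_1$ and $C_2$ are $X$-orbits. It is \emph{$2$-neighbour-transitive} if this holds for $X=\Aut(C)$, and \emph{completely transitive} if every non-empty $C_i$ is an $\Aut(C)$-orbit.
\end{definition}

Complete transitivity goes back to Sol\'e \cite{sole} and to Giudici and Praeger \cite{GP}. Our aim is a simpler proof of the following theorem of Hawtin and Praeger \cite[Theorem~1.2]{HP}. As usual, the code is translated so that it contains the zero word, and $T_C$ is the group of translations by the words of a linear code $C$.

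\begin{theorem}\label{main}
A code $\C$ in $H(m,2)$ that contains $\zero$ and has minimum distance at least $5$ is $2$-neighbour-transitive if and only if one of the following holds.
\begin{enumerate}
\item $\C$ is the repetition code.
\item $\C$ is equivalent to the Hadamard code $\Had$ of length $12$, to the punctured Hadamard code $\Pun$, or to the even weight subcode $\Ev$ of $\Pun$. Their minimum distances are $6$, $5$ and $6$.
\item There are a linear code $C\subseteq\C$, of dimension $k$ and minimum distance $\delta$, and a group $X_\zero\leq\Aut(C)_\zero$, which satisfy a line of Table~\ref{table} and are such that
\begin{enumerate}
\item $T_C\rtimes X_\zero\leq\Aut(\C)$ and $C$ is $(T_C\rtimes X_\zero,2)$-neighbour-transitive, and
\item $\C$ is a union of cosets of $C$, and $\Aut(\C)$ permutes these cosets transitively.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
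Table~\ref{table} differs from \cite[Table~1]{HP} in one place: line 5 is stated there with $r\geq23$. The change is necessary. The extended quadratic residue code of length $18$ has minimum distance $6$ and is invariant under $\PSL_2(17)$ \cite[Chapter~16]{MS}. It is therefore $2$-neighbour-transitive, by Lemma~\ref{criterion}, and no other line has $m=18$.
\end{remark}

\begin{table}[ht]
\centering\small
\begin{tabular}{rccccc}
line & $\soc(X_\zero)$ & $m$ & $\delta$ & $k$ & conditions\\
\hline
1 & $\Z_p^d$ & $r=p^d$ & $\geq\sqrt{r-1}+1$ & $\frac{r-1}2$ & $23\leq r\equiv7\pmod 8$,\\
 &&&&& $2$-hom., not $2$-trans.\\
2 & $\Z_2^t$ & $2^t$ & $2^{t-1}$ & $t+1$ & $t\geq4$, $2$-trans.\\
3 & $\PSL_t(2^f)$ & $\frac{2^{ft}-1}{2^f-1}$ & $\geq\frac{2^{f(t-1)}-1}{2^f-1}+1$ & $t^f$ & $t\geq3$, $(f,t)\neq(1,3)$\\
4 & $\alt_7$ & $15$ & $8$ & $4$ & \\
5 & $\PSL_2(r)$ & $r+1$ & $\geq\sqrt r+1$ & $\frac{r+1}2$ & $17\leq r\equiv\pm1\pmod8$,\\
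 &&&&& not $3$-trans.\\
6 & $\Sp_{2t}(2)$ & $2^{2t-1}-2^{t-1}$ & $2^{2t-2}-2^{t-1}$ & $2t+1$ & $t\geq3$\\
7 & $\Sp_{2t}(2)$ & $2^{2t-1}+2^{t-1}$ & $2^{2t-2}$ & $2t+1$ & $t\geq3$\\
8 & $\PSU_3(r)$ & $r^3+1$ & $\geq r^2+1$ & $r^2-r+1$ & $r$ odd\\
9 & $\PSU_3(r)$ & $r^3+1$ & $\geq4$ & $r^3-r^2+r$ & $r\equiv1\pmod4$\\
10 & $\Ree(r)$ & $r^3+1$ & $\geq r^{3/2}+1$ & $r^2-r+1$ & $r\geq3$\\
11 & $\mg_{22}$ & $22$ & $8$ & $10$ & \\
12 & $\mg_{23}$ & $23$ & $8$ & $11$ & \\
13 & $\mg_{24}$ & $24$ & $8$ & $12$ & \\
14 & $\HS$ & $176$ & $\geq50$ & $21$ & \\
15 & $\Co_3$ & $276$ & $100$ & $23$ & \\
\hline
\end{tabular}
\caption{The subcodes $C$ in part 3 of Theorem~\ref{main}. Each is identified in the proof of Theorem~\ref{linear}. For $r=3$, line 10 refers to the group $\Ree(3)$, whose socle is $\PSL_2(8)$.}
\label{table}
\end{table}

Theorem~\ref{main} is the starting point for the work of Bailey and Hawtin \cite{BH} on completely transitive codes; see \cite{survey} for a survey. Its known proof divides according to the group of translations that preserve $\C$, as is made explicit in \cite{BH}. When this group has order $1$ or $2$, the proof invokes the main theorems of \cite{ef} and \cite{small}, respectively. Between them, these use a classification of imprimitive rank $3$ groups, Bochert's bound, Hering's theorem and a classification of $2$-regular codes of length $11$. For larger groups of translations, \cite{HP} applies the classifications of submodules of $2$-transitive permutation modules due to Mortimer \cite{mortimer} and to Ivanov and Praeger \cite{IP}.

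We keep this division, and we also keep from \cite{ef,small} the idea of comparing the socles of two groups acting on the entries. The rest of those two papers is replaced by one observation: when written with entries $\pm1$, a non-trivial code with at most two translations is a tight frame, on whose span its group acts irreducibly. For the linear subcodes we use a shortening lemma, which finds the subcode, or shows that there is none, in a few lines per family. Restricting a permutation module to a regular subgroup is a familiar technique (compare \cite{mortimer}), and the submodules obtained are known. The gain is that the classification in \cite{mortimer} is not needed, and that \cite{IP} is needed only for lines 8--10, 14 and 15.

Apart from classical facts about particular groups and codes, the results that we quote are Theorems~\ref{list} and~\ref{inclusions} and Proposition~\ref{quoted}. The known proof also depends on these classifications, and hence on the classification of finite simple groups.

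Section~\ref{prelim} fixes notation and states the results on permutation groups. Section~\ref{few} deals with codes having at most two translations. Section~\ref{binary} treats linear codes and ends with the proof of Theorem~\ref{main}.

\section{Notation and preliminaries}\label{prelim}

Let $M$ be the set of $m$ entries, so that $H(m,2)$ has vertex set $V=\F_2^M$. We regard a vertex, or \emph{word}, both as a function on $M$ and as a subset of $M$. Thus $\zero=\emptyset$, $\one=M$, and the weight $\wt(\alpha)$ is the size of $\alpha$. The repetition code is $Y=\{\zero,\one\}$. A \emph{linear} code is a subspace $C$ of $V$, and $C^\perp$ is its dual under the standard inner product. Every code $C$ of minimum distance at least $5$ satisfies the sphere-packing bound
\begin{equation}\label{packing}
|C|\left(1+m+\tbinom m2\right)\leq2^m .
\end{equation}

\subsection{Automorphisms of a Hamming graph}

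The automorphism group of $H(m,2)$ is $T_V\rtimes\Sym(M)$, and the stabiliser of $\zero$ is $\Sym(M)$. Two codes are \emph{equivalent} if an automorphism carries one to the other. For a group $X$ of automorphisms, $X^M$ is its image in $\Sym(M)$. We regard $X_\zero$ as a subgroup of $X^M$. A subgroup of $\Sym(M)$ is \emph{$2$-homogeneous} if it is transitive on the $2$-subsets of $M$; for $m\geq3$ it is then transitive on $M$.

\subsection{$2$-Neighbour-transitive codes}\label{setup}

The following criterion is standard; compare \cite[Proposition~2.5]{ef}.

\begin{lemma}\label{criterion}
Let $\C$ contain $\zero$ and have minimum distance at least $5$, and let $X\leq\Aut(\C)$. Then $\C$ is $(X,2)$-neighbour-transitive if and only if $X$ is transitive on $\C$ and $X_\zero$ is $2$-homogeneous.
\end{lemma}

\begin{proof}
For $s=1,2$, the map $(\alpha,\sigma)\mapsto\alpha+\sigma$ is a bijection onto $\C_s$ from the set of pairs consisting of a codeword and an $s$-subset of $M$. So $X$ is transitive on $\C_s$ exactly when it is transitive on $\C$ and $X_\zero$ is transitive on $s$-subsets.
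\end{proof}

For a $2$-neighbour-transitive code $\C$ as in the lemma, we write
\begin{equation}\label{notation}
X=\Aut(\C),\qquad G=X^M,\qquad W=\{\omega\in V\mid\C+\omega=\C\}.
\end{equation}
Then $W$ is a linear subcode of $\C$, and $T_W$ is the kernel of the map $X\to G$. Since $T_W$ is normal in $X$, the code $W$ is $G$-invariant. Both $X_\zero$ and $G$ are $2$-homogeneous, and
\begin{equation}\label{size}
|\C|=|X:X_\zero|=|W|\,|G:X_\zero|.
\end{equation}

There is a unique Hadamard matrix of order $12$ up to equivalence \cite{todd}. Its rows and their negatives, with $(-1)^a$ replaced by $a$, form the code $\Had$, which we take to contain $\zero$. The group $\Aut(\Had)$ is transitive on $\Had$, and the stabiliser of $\zero$ is $\mg_{11}$ acting $3$-transitively on $M$ \cite{hall}. Deleting an entry $*$ from all codewords gives $\Pun$. Deleting it from those that vanish at $*$ gives $\Ev$, so that $\Pun=\Ev+Y$. Up to equivalence, neither code depends on the choices made.

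The stabiliser of $*$ in $\Aut(\Had)$ is transitive on $\Pun$, and its subgroup fixing both symbols at $*$ is transitive on $\Ev$. In both groups the stabiliser of $\zero$ is $2$-transitive on the remaining entries. Hence $\Had$, $\Pun$ and $\Ev$ are $2$-neighbour-transitive, by Lemma~\ref{criterion}.

\subsection{$2$-Homogeneous groups}

\begin{theorem}[see {\cite[Chapter~7]{cameron}} and \cite{kantor}]\label{list}
Let $G$ be $2$-homogeneous of degree $m\geq5$, with socle $N$. Then one of the following holds.
\begin{enumerate}
\item $G\leq\AGL_d(p)$, and $N$ is the translation group of $M=\F_p^d$. If $G$ is not $2$-transitive, then $m\equiv3\pmod4$ and $G$ is a subgroup of $\AGaL_1(m)$ of odd order.
\item $G$ is $2$-transitive and $N$ is non-abelian simple. Either $N$ is $\alt_m$, $\PSL_t(r)$, $\PSU_3(r)$, $\Sz(r)$, $\Ree(r)'$ or $\Sp_{2t}(2)$ $(t\geq3)$ in a standard $2$-transitive action of $G$, or $(N,m)$ is one of $(\PSL_2(11),11)$, $(\mg_{11},12)$, $(\alt_7,15)$, $(\HS,176)$, $(\Co_3,276)$ and $(\mg_m,m)$ with $m\in\{11,12,22,23,24\}$.
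\end{enumerate}
\end{theorem}

The next result is the $2$-homogeneous part of the classification of inclusions between primitive groups. An extract of this kind is also used in \cite[Section~4]{ef}.

\begin{theorem}[\cite{LPS,praeger}]\label{inclusions}
Let $G_1\leq G$ be $2$-homogeneous groups of degree $m\geq5$ with different socles, and suppose that $G$ does not contain $\alt_m$. Then $m$, $G$ and $G_1$ are as follows.
\[
\begin{array}{ccc|ccc}
m & G & G_1 & m & G & G_1\\ \hline
7 & \PSL_3(2) & 7{:}3 & 15 & \alt_8 & \alt_7\\
8 & \AGL_3(2) & \PSL_2(7) & 23 & \mg_{23} & 23{:}11\\
11 & \PSL_2(11) & 11{:}5 & 24 & \mg_{24} & \PSL_2(23)\\
11 & \mg_{11} & \PSL_2(11),\ 11{:}5 & 28 & \Sp_6(2) & \PSU_3(3),\ \PGaU_3(3),\ \Ree(3)\\
12 & \mg_{12} & \mg_{11},\ \PSL_2(11) &&&
\end{array}
\]
\end{theorem}

\section{Codes with few translations}\label{few}

In this section $\C$ is a $2$-neighbour-transitive code with minimum distance at least $5$ and $\zero\in\C$. We use the notation (\ref{notation}), and assume that $W\subseteq Y$ and $\C\neq Y$. The first half of the next proof adapts the arguments for equal socles in \cite{ef,small}.

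\begin{lemma}\label{socles}
The group $X_\zero$ does not contain $\soc(G)$, and $G$ does not contain $\alt_m$.
\end{lemma}

\begin{proof}
Suppose that $N=\soc(G)\leq X_\zero$. The normal subgroup $T_WN$ of $X$ fixes $W$, so it fixes every coset of $W$ in $\C$. For each $\alpha\in\C$, the map $n\mapsto\alpha^n+\alpha$ is therefore a homomorphism $N\to W$. It is non-trivial when $\alpha\notin Y$, because $N$ is transitive. Hence $W=Y$ and $N$ has a subgroup of index $2$. So $N$ is the translation group of $M=\F_2^d$, and every codeword is an affine function. Since $X_\zero$ is $2$-transitive, it permutes the non-zero linear parts of such functions transitively. Thus $\C$ consists of all affine functions, and $W=\C$, a contradiction.

Suppose that $\alt_m\leq G$, and let $x\in X$ induce a $3$-cycle on $M$. Then $x^2$ alters at most three entries of any word, so it fixes $\zero$. Hence $X_\zero$ contains all $3$-cycles, contrary to the first paragraph.
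\end{proof}

For $\alpha\in V$, let $\hat\alpha$ be the column vector with entries $(-1)^{\alpha_i}$. On these vectors $X$ acts by signed permutation matrices, and $T_W$ acts by scalars.

\begin{lemma}\label{frame}
We have $\sum_{\alpha\in\C}\hat\alpha\hat\alpha^{\mathsf T}=|\C|\,I$, and $X$ acts irreducibly on $\mathbb C^m$.
\end{lemma}

\begin{proof}
Put $u=\hat\zero$. The sum is a symmetric matrix that commutes with $X$. As $X_\zero$ is $2$-homogeneous, it has the form $aI+b\,uu^{\mathsf T}$. Conjugating by an element that takes $\zero$ to a codeword $\alpha\notin Y$ gives $b\,uu^{\mathsf T}=b\,\hat\alpha\hat\alpha^{\mathsf T}$. So $b=0$, and the diagonal gives $a=|\C|$.

In particular, the orbit of $u$ spans $\mathbb C^m$. Let $U$ be an invariant subspace. The orthogonal projection of $u$ on $U$ is fixed by $X_\zero$, so it is a multiple of $u$. Thus $u$ lies in $U$ or in its orthogonal complement, and $U$ is $\mathbb C^m$ or $0$.
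\end{proof}

\begin{proposition}\label{hadamard}
The code $\C$ is equivalent to $\Had$, $\Pun$ or $\Ev$.
\end{proposition}

\begin{proof}
By Lemma~\ref{socles}, Theorem~\ref{inclusions} applies to $X_\zero\leq G$. By Lemma~\ref{frame}, $G$ has an irreducible projective representation of degree $m$. The groups $\alt_8$, $\mg_{23}$, $\mg_{24}$ and $\Sp_6(2)$ have none of degree $15$, $23$, $24$ and $28$, respectively \cite{atlas}. For $m=7,8$ the index $|G:X_\zero|$ is $8$, while (\ref{packing}) gives $|\C|\leq6$. So $m=11$ or $12$. The index is now $12$ or $144$, while (\ref{packing}) gives $|\C|\leq51$. By (\ref{size}), $\C$ consists of $12$ cosets of $W$.

Let $m=12$, and choose one word $\alpha$ from each coset. By Lemma~\ref{frame}, the twelve vectors $\hat\alpha$ form a Hadamard matrix, and so are linearly independent. But $\sum_{\alpha\in\C}\hat\alpha$ is fixed by $X$, and hence is zero. Therefore $W=Y$, and $\C$ is equivalent to $\Had$.

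Let $m=11$, and let $\C'$ be the set of codewords of even weight. If $W=Y$, then $\C=\C'+Y$. If $W=\{\zero\}$, then $X\cong G$ is simple, so it preserves the parity of weights and $\C=\C'$. In both cases $\C'$ has twelve words, at mutual distances at least $6$. The corresponding vectors have mutual inner products at most $-1$, and so
\[
0\leq\Big\|\sum_{\alpha\in\C'}\hat\alpha\Big\|^2\leq12\cdot11-12\cdot11=0 .
\]
Thus all these inner products equal $-1$, and appending an entry $1$ to each vector gives a Hadamard matrix. Hence $\C'$ is equivalent to $\Ev$, and $\C'+Y$ to $\Pun$.
\end{proof}

\section{Binary linear codes}\label{binary}

Until the proof of Theorem~\ref{main}, $G$ is any $2$-homogeneous subgroup of $\Sym(M)$, and $W$ is any $G$-invariant linear code not contained in $Y$. By $2$-homogeneity, $W$ \emph{separates entries}: given two entries, some word of $W$ takes different values on them. The next lemma is our main tool. Characters in it take values in the algebraic closure $\overline\F_2$.

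\begin{lemma}\label{shorten}
Let $1\neq E\leq G$ act regularly on $\Delta\subseteq M$ and fix all other entries. Identify $\Delta$ with $E$, and let $W_\Delta$ consist of the words of $W$ of even weight that are contained in $\Delta$.
\begin{enumerate}
\item If $E$ is a $2$-group, then $\Delta\in W$.
\item Suppose that $E$ is elementary abelian of odd order and that $W$ has no word of weight $2$. Then $W_\Delta\otimes\overline\F_2$ has a basis $\Sigma$ consisting of some, but not all, of the non-trivial characters of $E$. The set $\Sigma$ is invariant under squaring and under $N_G(E)$. In particular, $N_G(E)$ is not transitive on $E\setminus\{1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\alpha\in W$ separating two entries of $\Delta$, and $e\in E$ mapping one of them to the other. Then $\zero\neq\alpha+\alpha^e\in W_\Delta$, so $W_\Delta$ is a non-zero submodule of the regular module for $E$. A $2$-group fixes a non-zero vector of this submodule, and that vector must be $\Delta$.

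In part 2, the characters span pairwise non-isomorphic submodules whose direct sum is $\overline\F_2^{\,\Delta}$. The non-trivial characters have the same span as the words of weight $2$. This gives $\Sigma$. The space $W_\Delta\otimes\overline\F_2$ is invariant under $N_G(E)$ and under squaring of entries, and hence so is $\Sigma$. Finally, $N_G(E)$ has equally many orbits on $E$ and on its characters.
\end{proof}

\begin{lemma}\label{average}
If $G$ has a subgroup $E$ of odd order with orbits $\{\infty\}$ and $M\setminus\{\infty\}$, then $\one\in W$.
\end{lemma}

\begin{proof}
Some word $\alpha+\alpha^g$, with $\alpha\in W$ and $g\in G$, is non-zero. So, by transitivity, $W$ has a word $\beta$ of even weight containing $\infty$. The word $\sum_{e\in E}\beta^e$ is $E$-invariant, has even weight and contains $\infty$. It is therefore $\one$.
\end{proof}

The bounds on $\delta$ come, as in \cite{HP}, from a standard count \cite[Lemma~2.4.2]{AK}.

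\begin{lemma}\label{bound}
If $\alpha\neq\zero$ is orthogonal to all blocks of a $2$-$(m,s,\lambda)$ design, then $(\wt(\alpha)-1)(s-1)\geq m-1$. Consequently, if $C$ and $C^\perp$ are non-zero $G$-invariant linear codes, with minimum distances $\delta$ and $\delta^\perp$, then $(\delta-1)(\delta^\perp-1)\geq m-1$.
\end{lemma}

\begin{proof}
Fix $i\in\alpha$. Each of the $\lambda(m-1)/(s-1)$ blocks through $i$ contains another point of $\alpha$, and each such point lies on $\lambda$ of these blocks. For the second claim, use the design formed by the $G$-orbit of a word of weight $\delta^\perp$ in $C^\perp$.
\end{proof}

Let $r$ be a power of an odd prime $p$, and let $\zeta\in\overline\F_2$ have order $p$. The non-trivial characters $\chi_a(x)=\zeta^{\Tr(ax)}$ of $(\F_r,+)$ fall into two \emph{quadratic classes}, according as $a$ is a square or not. Since $\chi_a^2=\chi_{2a}$, these classes are invariant under squaring exactly when $r\equiv\pm1\pmod8$. In that case the binary words in the span of either class form a \emph{quadratic residue code}, of dimension $(r-1)/2$. Multiplication by a non-square interchanges the two codes.

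\begin{lemma}\label{residue}
Let $W$ have minimum distance at least $5$. Suppose that $G$ contains the translation group $E$ of $\Delta=\F_r$, and that the set $\Sigma$ of Lemma~\ref{shorten} is a quadratic class. Let $C$ be the even weight subcode of $W$, with minimum distance $\delta$.
\begin{enumerate}
\item If $M=\F_r$ and $r\equiv3\pmod4$, then $23\leq r\equiv7\pmod8$, $C$ is a quadratic residue code, and $\delta\geq\sqrt{r-1}+1$.
\item If $M=\F_r\cup\{\infty\}$, then $17\leq r\equiv\pm1\pmod8$, $C$ is an extended quadratic residue code, of dimension $(r+1)/2$, and $\delta\geq\sqrt r+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\Sigma$ is invariant under squaring, $r\equiv\pm1\pmod8$ and $R=W_\Delta$ is a quadratic residue code. The characters $\chi_a$ and $\chi_b$ are orthogonal unless $b=-a$. So the words of even weight in $\Delta$ that are orthogonal to $R$ form a quadratic residue code $R'$, and $R'=R$ if $r\equiv3\pmod4$.

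In part 1 we have $C=R\subseteq C^\perp$. In part 2, $R$ is the set of words of $C$ vanishing at $\infty$, so $C=R+Y$ by Lemma~\ref{average}. Then $C^\perp=R'+Y$ is equivalent to $C$. In both cases $\delta^\perp\leq\delta$, and Lemma~\ref{bound} gives the bound. The values $r=7$ and $r=9$ contradict (\ref{packing}).
\end{proof}

For the symplectic groups, shortening leads to a smaller group of the same kind. Let $B$ be a non-degenerate alternating form on $\F_2^{2t}$, and let $M$ be the set of quadratic forms of a given type that polarise to $B$. Put $\Pi_v=\{Q\in M\mid Q(v)=0\}$, and note that
\begin{equation}\label{additive}
\Pi_v+\Pi_w+\Pi_{v+w}=(1+B(v,w))\one .
\end{equation}

\begin{lemma}\label{symplectic}
Let $G=\Sp_{2t}(2)$ act on this set $M$, where $t\geq2$. Then $\one\in W$. If $t\geq3$, then $W$ contains every $\Pi_v$.
\end{lemma}

\begin{proof}
For $t=2$ we have $G\cong\Sym(6)$ and $m=6$ or $10$, and Lemma~\ref{average} applies with $|E|=5$ or $9$.

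Let $t\geq3$ and $v\neq0$. The transvection $\tau\colon x\mapsto x+B(x,v)v$ fixes each form outside $\Pi_v$, and interchanges each $Q\in\Pi_v$ with $Q+B(\cdot,v)$. Passing to $v^\perp/v$ identifies these pairs with the forms of the same type in dimension $2t-2$, on which $G_v$ acts as $\Sp_{2t-2}(2)$. The words $\alpha+\alpha^\tau$, for $\alpha\in W$, are unions of pairs. They form a $G_v$-invariant linear code, which is non-zero because $W$ separates entries. By induction this code contains the union $\Pi_v$ of all the pairs. Now (\ref{additive}), with $v$ and $w$ independent and orthogonal, gives $\one\in W$.
\end{proof}

For four families of groups we quote the same results as \cite{HP}.

\begin{proposition}[{\cite[Theorems~7.2--7.4 and Section~8]{IP}, \cite[Theorem~4.1]{hiss}}]\label{quoted}
Let $S$ be $\PSU_3(r)$ with $r$ odd, $\Ree(r)$, $\HS$ or $\Co_3$, in its $2$-transitive action.
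\begin{enumerate}
\item Let $S=\PSU_3(r)$, and let $D$ be spanned by the blocks of the Hermitian unital, a $2$-$(r^3+1,r+1,1)$ design. Then $\dim D^\perp=r^2-r+1$. An $S$-invariant linear code not contained in $Y$ contains $D^\perp$, or else contains $D$ and $r\equiv1\pmod4$.
\item For the other three groups, the $S$-invariant linear codes not contained in $Y$ have a least member. Its dimension is $r^2-r+1$, $21$ or $23$, respectively. Its minimum distance is at least $50$ for $\HS$ \cite{CW}, and is $100$ for $\Co_3$ \cite{HPPT}.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{linear}
If $W$ has minimum distance at least $5$, then $W$ contains a $G$-invariant linear code $C$ such that $C$ and $G$, in place of $X_\zero$, satisfy a line of Table~\ref{table}.
\end{theorem}

\begin{proof}
We go through Theorem~\ref{list}, with $N=\soc(G)$.

\emph{Alternating groups.} Take $\alpha\in W$ and a $3$-cycle $g$ that moves it. Then $\alpha+\alpha^g$ has weight $2$, which is impossible.

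\emph{Affine groups of odd degree.} Apply Lemma~\ref{shorten} with $E=N$. It shows that $G$ is not $2$-transitive, so $G\leq\AGaL_1(r)$ with $r=m\equiv3\pmod4$. The stabiliser of $0$ has two orbits on $E\setminus\{1\}$, and hence on the non-trivial characters. Having odd order, it preserves each quadratic class. So $\Sigma$ is a quadratic class, and Lemma~\ref{residue} gives line 1.

\emph{Affine groups of degree $2^t$.} Lemma~\ref{shorten} with $E=N$ gives $\one\in W$. The $2$-group $N$ fixes a non-zero element $\alpha+Y$ of $W/Y$, and then $\alpha$ is a non-constant affine function. By $2$-transitivity, $W$ contains the code $C$ of all affine functions. Here $k=t+1$ and $\delta=2^{t-1}\geq5$, which is line 2.

\emph{$N=\PSL_t(r)$ with $t\geq3$.} Let $E$ be the group of elations with a given hyperplane as axis. It is regular on the complement of that hyperplane, and its normaliser induces at least $\SL_{t-1}(r)$ on it. By Lemma~\ref{shorten}, we have $r=2^f$, and $W$ contains the code $C$ spanned by the complements of hyperplanes. The hyperplanes span $C\oplus Y$, which has dimension $t^f+1$ by the classical rank formula \cite[Chapter~5]{AK}. Every line is orthogonal to $C$, so $\delta\geq(m-1)/r+1$ by Lemma~\ref{bound}. If $(f,t)=(1,3)$, then $C$ has words of weight $4$. So line 3 holds.

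\emph{$N=\PSL_2(r)$, $\PSU_3(r)$ or $\Sz(r)$, with $r$ even.} A Sylow $2$-subgroup of $N$ fixes one entry and is regular on the rest. By Lemma~\ref{shorten}, $W$ contains all words of weight $m-1$, and hence one of weight $2$. This is impossible.

\emph{$N=\PSL_2(r)$ with $r$ odd.} Let $E$ be the translation group of $\F_r$. It is normalised by $G_\infty$, which contains the multiplications by non-zero squares. By Lemma~\ref{shorten}, $\Sigma$ is a quadratic class and $G$ is not $3$-transitive. Lemma~\ref{residue} gives line 5.

\emph{$N=\Sp_{2t}(2)$ with $t\geq3$.} By Lemma~\ref{symplectic}, $W$ contains the set $C$ of all $\Pi_v$ and their complements, and $C$ is linear by (\ref{additive}). Write $m=2^{t-1}(2^t\pm1)$. Each form in $M$ takes the value $1$ exactly $2^{t-1}(2^t\mp1)$ times, so double counting gives $|M\setminus\Pi_v|=2^{2t-2}$ for $v\neq0$. Thus $k=2t+1$ and $\delta=\min\{2^{2t-2},m-2^{2t-2}\}$, as in lines 6 and 7.

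\emph{The groups of degree $11$, $12$, $23$ and $24$.} Apply Lemma~\ref{shorten} to the group generated by an $11$-cycle or a $23$-cycle. Since $2$ is a primitive root modulo $11$, no set $\Sigma$ exists in the first case. Modulo $23$ it generates the squares, so $\Sigma$ is a quadratic class. By Lemma~\ref{residue}, the even weight subcode of $W$ is the quadratic residue code of length $23$ or its extension. These are the Golay codes of lines 12 and 13.

\emph{$N=\mg_{22}$.} The pointwise stabiliser in $N$ of a block of the Steiner system $S(3,6,22)$ is regular on the other $16$ entries. By Lemma~\ref{shorten}, $W$ contains the code $C$ spanned by the complements of blocks. It lies in the twice-shortened extended Golay code, which has $k=10$ and $\delta=8$. Equality holds, since the complements that miss a given entry are the complements of lines of $\PG(2,4)$ and already span a space of dimension $9$. This is line 11.

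\emph{$N=\alt_7$ on the points of $\PG(3,2)$.} The stabiliser $L$ of a plane $\Pi$ is transitive on $\Pi$ and on its complement $\Delta$. A Sylow $2$-subgroup of $L$ is transitive on the $8$-set $\Delta$, and fixes a non-zero word $\alpha$ in the even weight subcode of $W$. For $g\in L$, the word $\alpha+\alpha^g$ has even weight and lies in $\Pi$. It must be zero, as otherwise it has weight $6$ and is at distance $2$ from one of its images under $L$. So $\alpha$ is $L$-invariant, and $\alpha=\Delta$. The complements of planes span the simplex code of line 4.

\emph{The remaining groups.} Here $G$ has a normal subgroup $S$ as in Proposition~\ref{quoted}, and the codes named there are $G$-invariant. For $\PSU_3(r)$, Lemma~\ref{bound} shows that $D^\perp$ has minimum distance at least $r^2+1$. So $C=D^\perp$ gives line 8 and $C=D$ gives line 9. For $\Ree(r)$, the least code $C$ is contained in the invariant code $C^\perp$, and Lemma~\ref{bound} gives $\delta\geq r^{3/2}+1$, as in line 10. The groups $\HS$ and $\Co_3$ give lines 14 and 15.
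\end{proof}

We can now deduce the main theorem. For part 3(b), the subcode has to be invariant under all of $\Aut(\C)^M$, so we apply Theorem~\ref{linear} to this group first.

\begin{proof}[Proof of Theorem~\ref{main}]
The codes in parts 1 and 2 are $2$-neighbour-transitive by Lemma~\ref{criterion} and Section~\ref{setup}. Suppose that part 3 holds. Then $X_\zero$ is $2$-homogeneous, by (a) and Lemma~\ref{criterion}. Also $T_C$ is transitive on each coset of $C$, so $\Aut(\C)$ is transitive on $\C$ by (b). Hence $\C$ is $2$-neighbour-transitive, again by Lemma~\ref{criterion}.

Conversely, let $\C$ be $2$-neighbour-transitive, and define $X$, $G$ and $W$ by (\ref{notation}). If $W\subseteq Y$, then part 1 or part 2 holds, by Proposition~\ref{hadamard}. Otherwise, let $C\subseteq W$ be the $G$-invariant code given by Theorem~\ref{linear}. Then $T_C$ is normal in $X$, and its orbits on $\C$ are cosets of $C$, so (b) holds. Part (a) holds for the full stabiliser $X_\zero$, by Lemma~\ref{criterion}.

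It remains to see that $C$ satisfies a line of Table~\ref{table} with $X_\zero$, and not only with $G$. If the two groups have the same socle, then the same line serves, since its conditions pass to $2$-homogeneous subgroups. If not, then Theorem~\ref{inclusions} gives $m\in\{15,23,24,28\}$, as every line has $m\geq15$. Applying Theorem~\ref{linear} to $X_\zero$ and $C$ gives a code $C'\subseteq C$ that satisfies a line with $X_\zero$. In each of these four degrees, all lines have the same value of $k$, namely $4$, $11$, $12$ or $7$, respectively. Hence $C'=C$, and part 3 holds.
\end{proof}

\end{document}
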